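\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\AP}{\mathcal{A}_P}
\newcommand{\AQ}{\mathcal{A}_Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\convW}{\xrightarrow{\;w\;}}

\title{Weak Limits for Entropic Optimal Transport\\ under Bounded Costs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez-Sanz and Hundrieser proved central limit theorems for the empirical entropic optimal transport cost, for expectations under the empirical plan, and for conditional expectations, assuming only that the cost function is bounded and measurable. We give a short and elementary proof of all three. The marginal constraints integrate the additive part of a test function exactly. What remains is a degenerate kernel, and a dimension count shows that it contributes only $O(1/n+1/m)$ for samples of sizes $n$ and $m$. Conditional expectations turn out to be ratios of unconditional ones. The argument needs no empirical processes, no inverses of random operators and no limit theory for $U$-statistics. It also gives finite-sample bounds for the bias and for the normal approximation.
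\end{abstract}

\section{Introduction}

Let $P$ and $Q$ be Borel probability measures on a Polish space $\Omega$, and let $c\colon\Omega^2\to\R$ be bounded and Borel. The \emph{entropic optimal transport cost} is
\begin{equation}\label{eq:EOT}
S(P,Q)=\min_{\gamma\in\Pi(P,Q)}\int c\,d\gamma+\mathrm{KL}(\gamma\mid P\otimes Q),
\end{equation}
where $\Pi(P,Q)$ is the set of couplings and $\mathrm{KL}$ is relative entropy. Any regularization parameter has been absorbed into $c$. The minimizer $\pi$ is the \emph{entropic plan}. Its density with respect to $P\otimes Q$ has the form $\xi(x,y)=e^{f(x)+g(y)-c(x,y)}$, and $f,g$ are called \emph{potentials}.

In statistics one observes independent variables $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$, and solves \eqref{eq:EOT} for their empirical measures $P_n$ and $Q_m$, typically by Sinkhorn's algorithm \citep{Cuturi}. We write $\hat\pi,\hat\xi,\hat f,\hat g$ for the resulting plan, density and potentials. Their fluctuations are described by the following result, which is Theorem~1.1 of \citet{GH} when $0<\lambda<1$.

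\begin{Theorem}\label{thm:main}
Let $c,\eta\colon\Omega^2\to\R$ be bounded Borel functions and let $x_0\in\Omega$. Suppose that $n,m\to\infty$ with $\frac{m}{n+m}\to\lambda\in[0,1]$.
\begin{enumerate}
\item With $\sigma_\lambda^2=\lambda\Var_P(f)+(1-\lambda)\Var_Q(g)$,
\[
\sqrt{\frac{nm}{n+m}}\,\big(S(P_n,Q_m)-S(P,Q)\big)\convW\cN(0,\sigma^2_\lambda).
\]
\item With $\sigma^2_\lambda(\eta)$ as in \eqref{eq:varplan},
\[
\sqrt{\frac{nm}{n+m}}\,\big(\E_{\hat\pi}[\eta(X,Y)]-\E_{\pi}[\eta(X,Y)]\big)\convW\cN\big(0,\sigma^2_\lambda(\eta)\big).
\]
\item With $\sigma^2_\lambda(\eta,x_0)$ as in \eqref{eq:varcond},
\[
\sqrt{\frac{nm}{n+m}}\,\big(\E_{\hat\pi}[\eta(X,Y)\mid X=x_0]-\E_{\pi}[\eta(X,Y)\mid X=x_0]\big)\convW\cN\big(0,\sigma^2_\lambda(\eta,x_0)\big).
\]
\end{enumerate}
\end{Theorem}

The conditional expectations are the canonical versions \eqref{eq:cond}, which are defined at every point of $\Omega$.

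The purpose of this paper is to give a simple proof of Theorem~\ref{thm:main}. The original proof begins by finding the first-order fluctuation of the empirical potentials. It inverts a random operator, truncates the Neumann series at a slowly growing order, expands the result into $V$-statistics, replaces these by $U$-statistics, and computes their H\'ajek projections.

We arrange matters so that this fluctuation never has to be computed. Write
\[
\eta(x,y)=\E_\pi[\eta]+a(x)+b(y)+r(x,y),\qquad \E_\pi[r\mid X]=\E_\pi[r\mid Y]=0 .
\]
Since $\hat\pi$ has marginals $P_n$ and $Q_m$, it integrates $a$ and $b$ to two sample means, and these carry the whole Gaussian limit. The error is the average of the entries of the $n\times m$ matrix $r\xi e^h$, evaluated on the sample, where $h=\log(\hat\xi/\xi)$. The entries of $r\xi$ are centered and uncorrelated. The matrix $h$ depends on the data in a complicated way, but it lies in a fixed subspace of dimension $n+m-1$, and uncorrelated noise has on average only the fraction $(n+m-1)/nm$ of its squared norm in such a subspace. This one fact shows both that $h$ is small and that $r\xi$ is nearly orthogonal to it. Part~1 comes from the same estimate, and part~3 follows from part~2 by an exact identity.

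Besides the classical central limit theorem, the only outside result used for Theorem~\ref{thm:main} is the existence of the plan and the potentials (Proposition~\ref{prop:exist}), which is already needed to state it.

\subsection{Summary of applications}

In each part of Theorem~\ref{thm:main}, we show that the estimation error is a sum of two sample means plus a remainder of order $1/n+1/m$ in $L^1$, uniformly in $P$, $Q$ and $x_0$. Section~\ref{sec:appl} draws from this a bound on the bias, a rate for the normal approximation, and joint limits for Sinkhorn costs, entropic maps and colocalization curves.

\subsection{Related works}

Limit laws for entropic transport on finite spaces are due to \citet{BCP} and \citet{KTM}. For the quadratic cost, \citet{MNW} proved a central limit theorem for $S(P_n,Q_m)$ around its mean, and \citet{dBGLN} showed that the mean can be replaced by $S(P,Q)$. Plans and maps were treated for smooth costs by \citet{GLN} and \citet{GKRS}. \citet{GH} then removed all regularity assumptions on the cost; see \citet{survey} for a survey.

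Several later papers take other routes, each under some regularity of $c$. \citet{GEN} use $Z$-estimation and cover general divergences. \citet{AMR} use Hadamard differentiability, for continuous costs and under Donsker assumptions, and obtain limits that are uniform over classes of test functions. \citet{GNS} treat the optimal value for general divergences and continuous costs by the Efron--Stein inequality and a bias bound. For bounded measurable costs, we know of no earlier proof of parts~2 and~3 other than the original one.

Our argument owes two ingredients to earlier work, and we reprove both. The first is the decomposition of $\eta$. It appears in \citet{HLP}, who studied a different estimator of $\pi$, found the variance \eqref{eq:varplan}, and conjectured part~2. The underlying projection onto additive functions is familiar from estimation with known marginals \citep{BRW}. The second is the parametric rate for the potentials in the empirical $L^2$ norm, due to \citet{RS}. Step~2 of Section~\ref{sec:proof} is a form of their strong concavity argument, and their bound on the dual gradient is essentially the case $k=1-\xi$ of Step~1. Part~1 of Theorem~\ref{thm:main} can also be deduced quickly from their bias bound, so we claim little novelty there. The orthogonality used in Step~1 is the one behind Hoeffding's decomposition.

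What we add is the observation that these ingredients already make the error in part~2 negligible, and the reduction of part~3 to part~2.

\subsection{Notation}

We write $(a\oplus b)(x,y)=a(x)+b(y)$ and call such functions \emph{additive}. The supremum norm is $\|\cdot\|_\infty$, and $L^2_0(P)$ is the space of centered functions in $L^2(P)$. The symbols $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ always refer to $L^2(P_n\otimes Q_m)$. We put
\[
\tau=\frac1n+\frac1m=\frac{n+m}{nm},\qquad \kappa=e^{-4\|c\|_\infty},\qquad
L(a,b)=\int a\,d(P_n-P)+\int b\,d(Q_m-Q).
\]
The letter $K$ denotes a constant that depends only on $\|c\|_\infty$ and may change between occurrences.

\section{Preliminaries}\label{sec:prelim}

We start from the standard existence theorem.

\begin{Proposition}[{\citealp[Theorems 4.2 and 4.7]{Nutz}; see also \citealp{CL}}]\label{prop:exist}
For any Borel probability measures $P,Q$ on $\Omega$ and any bounded Borel $c$, problem \eqref{eq:EOT} has a unique minimizer $\pi$. There are bounded Borel functions $f,g$, almost surely unique up to $(f,g)\mapsto(f+t,g-t)$, such that $\xi=e^{f\oplus g-c}$ is a density of $\pi$ with respect to $P\otimes Q$. These are the solutions of the dual problem, and
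\begin{equation}\label{eq:value}
S(P,Q)=\int f\,dP+\int g\,dQ .
\end{equation}
\end{Proposition}

As usual, we redefine the potentials on null sets by $e^{-f(x)}=\int e^{g-c(x,\cdot)}dQ$ and $e^{-g(y)}=\int e^{f-c(\cdot,y)}dP$. The marginal constraints then hold everywhere:
\begin{equation}\label{eq:marg}
\int\xi(x,\cdot)\,dQ=1=\int\xi(\cdot,y)\,dP\qquad\text{for all }x,y\in\Omega .
\end{equation}
The same convention applies to $\hat f,\hat g,\hat\xi$, with $P_n,Q_m$ in place of $P,Q$. The conditional expectations in Theorem~\ref{thm:main} are
\begin{equation}\label{eq:cond}
\E_\pi[\eta\mid X=x]=\int\eta(x,\cdot)\,\xi(x,\cdot)\,dQ,\qquad
\E_{\hat\pi}[\eta\mid X=x]=\int\eta(x,\cdot)\,\hat\xi(x,\cdot)\,dQ_m .
\end{equation}
No measurability issues arise: the matrix $(\hat\xi(X_i,Y_j))$ solves a strictly convex problem on a fixed compact polytope, so it depends continuously on $(c(X_i,Y_j))$.

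The next two lemmas involve no probability. Their short proofs are in Appendix~\ref{app:prelim}.

\begin{Lemma}\label{lem:bounds}
On all of $\Omega^2$ we have $\kappa\le\xi\le\kappa^{-1}$ and $\kappa\le\hat\xi\le\kappa^{-1}$.
\end{Lemma}

The limiting variances are expressed through the conditional expectation operators
\[
(\AP\phi)(y)=\int\phi\,\xi(\cdot,y)\,dP,\qquad (\AQ\psi)(x)=\int\psi\,\xi(x,\cdot)\,dQ ,
\]
and, for a bounded Borel function $\eta$ on $\Omega^2$, through
\[
\eta_1(x)=\int\eta(x,\cdot)\,\xi(x,\cdot)\,dQ,\qquad \eta_2(y)=\int\eta(\cdot,y)\,\xi(\cdot,y)\,dP .
\]
We call a bounded Borel function $k$ on $\Omega^2$ \emph{degenerate} if
\[
\int k(x,\cdot)\,dQ=0=\int k(\cdot,y)\,dP\qquad\text{for all }x,y\in\Omega .
\]
For example, $1-\xi$ is degenerate by \eqref{eq:marg}.

\begin{Lemma}\label{lem:decomp}
The operators $I-\AQ\AP$ and $I-\AP\AQ$ are invertible on $L^2_0(P)$ and $L^2_0(Q)$, respectively. For every bounded Borel $\eta$, the centered functions
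\begin{equation}\label{eq:ab}
a_\eta=(I-\AQ\AP)^{-1}(\eta_1-\AQ\eta_2),\qquad b_\eta=(I-\AP\AQ)^{-1}(\eta_2-\AP\eta_1)
\end{equation}
have versions bounded by $K\|\eta\|_\infty$ for which the residual
\[
r=\eta-\int\eta\,d\pi-a_\eta\oplus b_\eta
\]
has the property that $r\xi$ is degenerate.
\end{Lemma}

\section{Weak Limits}\label{sec:limits}

All statements in this section hold for every $n,m\ge1$, and $\eta$ is any bounded Borel function on $\Omega^2$.

\subsection{Entropic optimal transport potentials}

The error in the potentials is recorded by the additive function
\[
h=\log(\hat\xi/\xi)=(\hat f-f)\oplus(\hat g-g).
\]
By Lemma~\ref{lem:bounds} we have $|h|\le8\|c\|_\infty$, and hence
\begin{equation}\label{eq:taylor}
|e^h-1-h|\le Kh^2 .
\end{equation}
The following estimate is all that we need to know about $h$. It is proved in Section~\ref{sec:proof}.

\begin{Theorem}\label{thm:key}
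We have $\E\|h\|^2\le K\tau$. Moreover, every degenerate function $k$ satisfies
\[
\E\big|\ip{k}{e^h}\big|\le K\|k\|_\infty\,\tau .
\]
\end{Theorem}

\subsection{Entropic optimal transport cost}

For the cost, the linear term is given by the population potentials.

\begin{Theorem}\label{thm:cost}
We have $\E\big|S(P_n,Q_m)-S(P,Q)-L(f,g)\big|\le K\tau$.
\end{Theorem}

\subsection{Expectation under the entropic plan}

For the plan, it is given by the additive part of the test function.

\begin{Theorem}\label{thm:plan}
With $a_\eta,b_\eta$ as in \eqref{eq:ab},
\[
\E\Big|\int\eta\,d(\hat\pi-\pi)-L(a_\eta,b_\eta)\Big|\le K\|\eta\|_\infty\,\tau
\qquad\text{and}\qquad
\E\Big(\int\eta\,d(\hat\pi-\pi)\Big)^2\le K\|\eta\|_\infty^2\,\tau .
\]
\end{Theorem}

The corresponding variance is
\begin{equation}\label{eq:varplan}
\begin{aligned}
\sigma^2_\lambda(\eta)={}&\lambda\Var_P\big[(I-\AQ\AP)^{-1}(\eta_1-\AQ\eta_2)\big]\\
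&+(1-\lambda)\Var_Q\big[(I-\AP\AQ)^{-1}(\eta_2-\AP\eta_1)\big].
\end{aligned}
\end{equation}

\subsection{Conditional expectation under the entropic plan}

Fix $x_0\in\Omega$ and set $\psi(y)=\big(\eta(x_0,y)-\eta_1(x_0)\big)\,\xi(x_0,y)$. Then $\int\psi\,dQ=0$ by \eqref{eq:marg}.

\begin{Theorem}\label{thm:cond}
With $a=-(I-\AQ\AP)^{-1}\AQ\psi$ and $b=(I-\AP\AQ)^{-1}\psi$,
\[
\E\Big|\E_{\hat\pi}[\eta\mid X=x_0]-\E_\pi[\eta\mid X=x_0]-L(a,b)\Big|\le K\|\eta\|_\infty\,\tau .
\]
\end{Theorem}

The corresponding variance is
\begin{equation}\label{eq:varcond}
\sigma^2_\lambda(\eta,x_0)=\lambda\Var_P\big[(I-\AQ\AP)^{-1}\AQ\psi\big]+(1-\lambda)\Var_Q\big[(I-\AP\AQ)^{-1}\psi\big].
\end{equation}
Formulas \eqref{eq:varplan} and \eqref{eq:varcond} agree with those of \citet{GH}. The expansion displayed in their Theorem~3.7 has the opposite sign in front of $a$, which does not affect the variance.

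\subsection{Proofs of the weak limits}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
Applying \eqref{eq:value} to both pairs of measures gives
\[
S(P_n,Q_m)-S(P,Q)=L(f,g)+\ip{1}{h}.
\]
Since $\ip{\xi}{e^h}=\ip{\hat\xi}{1}=1$, we have $\ip{1}{e^h-1}=\ip{1-\xi}{e^h}$. Thus, by \eqref{eq:taylor},
\[
|\ip{1}{h}|\le|\ip{1-\xi}{e^h}|+K\|h\|^2 .
\]
Now apply Theorem~\ref{thm:key} with $k=1-\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plan}]
Integrate the decomposition of Lemma~\ref{lem:decomp} against $\hat\pi$. The marginals of $\hat\pi$ are $P_n$ and $Q_m$, and $a_\eta,b_\eta$ are centered, so
\[
\int\eta\,d(\hat\pi-\pi)=L(a_\eta,b_\eta)+R,\qquad R=\int r\,d\hat\pi=\ip{r\xi}{e^h}.
\]
Theorem~\ref{thm:key} with $k=r\xi$ gives $\E|R|\le K\|\eta\|_\infty\tau$, which is the first claim. For the second, note that $\E R^2\le\|r\|_\infty\,\E|R|$ and $\E L(a_\eta,b_\eta)^2=\Var_P(a_\eta)/n+\Var_Q(b_\eta)/m$. Both are at most $K\|\eta\|_\infty^2\tau$.
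\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
Consider the bounded test functions
\[
w(x,y)=\frac{\xi(x_0,y)}{\xi(x,y)},\qquad
\zeta(x,y)=\big(\eta(x_0,y)-\eta_1(x_0)\big)\,w(x,y)=\frac{\psi(y)}{\xi(x,y)} .
\]
With $u=\hat f-f$, additivity of $h$ gives
\[
w(x,y)\,\hat\xi(x,y)=\xi(x_0,y)\,e^{h(x,y)}=e^{u(x)-u(x_0)}\,\hat\xi(x_0,y).
\]
So $w\,d\hat\pi$ is a product measure whose second factor is the conditional law $\hat\xi(x_0,\cdot)\,dQ_m$. This yields the exact identity
\[
\E_{\hat\pi}[\eta\mid X=x_0]-\E_\pi[\eta\mid X=x_0]=\frac ZW,\qquad Z=\int\zeta\,d\hat\pi,\quad W=\int w\,d\hat\pi .
\]
Directly from the definitions,
\[
\int w\,d\pi=1,\qquad \int\zeta\,d\pi=0,\qquad \zeta_1=0,\qquad \zeta_2=\psi .
\]
In particular $(a_\zeta,b_\zeta)=(a,b)$, and Theorem~\ref{thm:plan} gives $\E|Z-L(a,b)|\le K\|\eta\|_\infty\tau$. Finally, $W\ge\kappa^2$, so the second claim of Theorem~\ref{thm:plan}, applied to $\zeta$ and to $w$, shows that
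\[
\E|Z/W-Z|\le\kappa^{-2}\,(\E Z^2)^{1/2}\,\big(\E(W-1)^2\big)^{1/2}\le K\|\eta\|_\infty\,\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:cost}, \ref{thm:plan} and \ref{thm:cond}, each of the three normalized errors equals $\tau^{-1/2}L(a,b)$, for the appropriate pair of bounded functions $(a,b)$, up to a term of order $\sqrt\tau\to0$ in $L^1$. The two samples are independent, so by the central limit theorem
\[
\tau^{-1/2}L(a,b)=\sqrt{\tfrac{m}{n+m}}\,\sqrt n\int a\,d(P_n-P)+\sqrt{\tfrac{n}{n+m}}\,\sqrt m\int b\,d(Q_m-Q)
\]
converges weakly to $\cN\big(0,\lambda\Var_P(a)+(1-\lambda)\Var_Q(b)\big)$.
\end{proof}

\section{Applications}\label{sec:appl}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Bias and normal approximation}

Because the remainders are bounded in $L^1$, the limit theorems have finite-sample versions. Let $W_1$ be the Wasserstein distance of order one on $\R$.

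\begin{Corollary}\label{cor:BE}
Let $\|\eta\|_\infty\le1$. Let $\Delta$ be any of the three estimation errors in Theorem~\ref{thm:main}, before normalization, and let $s^2$ be its limiting variance evaluated at $\lambda=\frac m{n+m}$. Then for all $n,m\ge1$,
\[
|\E\Delta|\le K\tau,\qquad W_1\big(\mathrm{Law}(\Delta/\sqrt\tau),\,\cN(0,s^2)\big)\le K\sqrt\tau .
\]
\end{Corollary}

The proof is in Appendix~\ref{app:appl}. For the cost, the bias bound is due to \citet{RS}. As in their work, our constants are exponential in $\|c\|_\infty$.

\subsection{Sinkhorn costs, entropic maps and colocalization curves}

Take finitely many of the errors above, with linear terms $L(a_i,b_i)$. By the multivariate central limit theorem, their normalized versions converge jointly to a centered Gaussian vector with covariances $\lambda\Cov_P(a_i,a_j)+(1-\lambda)\Cov_Q(b_i,b_j)$. As in \citet{GH}, the choice $\eta=c$ gives the Sinkhorn cost, and $\eta=\mathbf 1\{c\le t\}$ gives the colocalization curve of \citet{KTM} at the point $t$. For compact $\Omega\subset\R^d$, conditional expectations of the coordinates of $y$ give the entropic map.

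\section{Proof of the Estimate for Empirical Potentials}\label{sec:proof}

We prove Theorem~\ref{thm:key} in three steps. Identify a function $\phi$ on $\Omega^2$ with the matrix $(\phi(X_i,Y_j))\in\R^{n\times m}$, so that the inner product becomes
\[
\ip{A}{B}=\frac1{nm}\sum_{i,j}A_{ij}B_{ij}.
\]
Let $H$ be the orthogonal projection onto the space of matrices of the form $(s_i+t_j)_{i,j}$. This space has dimension $n+m-1$, does not depend on the sample, and contains $h$. Hence, for every $k$,
\begin{equation}\label{eq:CS}
|\ip{k}{h}|\le\|Hk\|\,\|h\| .
\end{equation}

\subsection*{Step 1: A degenerate kernel is nearly orthogonal to additive matrices}

Let $k$ be degenerate. If $(i,j)\ne(i',j')$, then $\E[k(X_i,Y_j)k(X_{i'},Y_{j'})]=0$. To see this, integrate first over $X_i$ when $i\neq i'$, and first over $Y_j$ otherwise. Therefore every deterministic matrix $B$ with $\|B\|=1$ satisfies
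\[
\E\ip{k}{B}^2=\frac1{(nm)^2}\sum_{i,j}B_{ij}^2\;\E\, k(X_i,Y_j)^2\le\frac{\|k\|_\infty^2}{nm}.
\]
First take $B=1$ and use $(nm)^{-1/2}\le\tau$. Then sum over an orthonormal basis of the range of $H$. This gives
\begin{equation}\label{eq:noise}
\E|\ip{k}{1}|\le\|k\|_\infty\,\tau,\qquad \E\|Hk\|^2\le\frac{n+m-1}{nm}\,\|k\|_\infty^2\le\|k\|_\infty^2\,\tau .
\end{equation}

\subsection*{Step 2: The potentials are close}

Since $\xi,\hat\xi\ge\kappa$, the mean value theorem gives $(\hat\xi-\xi)h\ge\kappa h^2$ pointwise. Since $h$ is additive and $\hat\pi$ has the same marginals as $P_n\otimes Q_m$, we also have $\ip{\hat\xi}{h}=\ip{1}{h}$. Together with \eqref{eq:CS}, this yields
\[
\kappa\|h\|^2\le\ip{\hat\xi-\xi}{h}=\ip{1-\xi}{h}\le\|H(1-\xi)\|\,\|h\| .
\]
The function $1-\xi$ is degenerate and bounded by $\kappa^{-1}$. So \eqref{eq:noise} gives
\begin{equation}\label{eq:rate}
\E\|h\|^2\le\kappa^{-2}\,\E\|H(1-\xi)\|^2\le\kappa^{-4}\tau ,
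\end{equation}
which is the first claim of Theorem~\ref{thm:key}.

\subsection*{Step 3: Expansion of the exponential}

Let $k$ be degenerate. By \eqref{eq:taylor} and \eqref{eq:CS},
\[
|\ip{k}{e^h}|\le|\ip{k}{1}|+\|Hk\|\,\|h\|+K\|k\|_\infty\|h\|^2 .
\]
By \eqref{eq:noise}, \eqref{eq:rate} and the Cauchy--Schwarz inequality, each of the three terms has expectation at most $K\|k\|_\infty\tau$. This is the second claim. \qed

\appendix

\section{Proofs for Section \ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
The potentials cancel in the cross ratio of $\xi$, leaving four values of $c$. Hence
\[
\kappa\,\xi(x,y')\,\xi(x',y)\le\xi(x,y)\,\xi(x',y')\le\kappa^{-1}\,\xi(x,y')\,\xi(x',y).
\]
Integrate over $(x',y')$ with respect to $P\otimes Q$ and use \eqref{eq:marg}. The same argument applies to $\hat\xi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decomp}]
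We use Doeblin's classical contraction argument. By \eqref{eq:marg}, the operators $\AP$ and $\AQ$ fix constants and preserve means. If $\int\phi\,dP=0$, then
\[
(\AP\phi)(y)=\int\phi\,\big(\xi(\cdot,y)-\kappa\big)\,dP .
\]
The kernel $\xi-\kappa$ is nonnegative and integrates to $1-\kappa$ in each variable. So on centered functions $\AP$ has norm at most $1-\kappa$, both for the supremum norms and, by the Cauchy--Schwarz inequality, for the $L^2$ norms. The same holds for $\AQ$. The two inverses therefore exist and are given by Neumann series.

Subtracting a constant from $\eta$ changes neither \eqref{eq:ab} nor $r$, so we may assume $\int\eta\,d\pi=0$. Then $\eta_1$ and $\eta_2$ are centered, and
\begin{align*}
a_\eta&=\eta_1-\AQ\eta_2+\AQ\AP\eta_1-\AQ\AP\AQ\eta_2+\cdots,\\
b_\eta&=\eta_2-\AP\eta_1+\AP\AQ\eta_2-\AP\AQ\AP\eta_1+\cdots .
\end{align*}
Both series converge uniformly on $\Omega$, to centered functions bounded by $\|\eta\|_\infty/\kappa$. Comparing them term by term gives $a_\eta+\AQ b_\eta=\eta_1$ and $b_\eta+\AP a_\eta=\eta_2$. Consequently, for all $x$ and $y$,
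\[
\int(r\xi)(x,\cdot)\,dQ=(\eta_1-a_\eta-\AQ b_\eta)(x)=0,\qquad
\int(r\xi)(\cdot,y)\,dP=(\eta_2-b_\eta-\AP a_\eta)(y)=0 .\qedhere
\]
\end{proof}

\section{Proof for Section \ref{sec:appl}}\label{app:appl}

\begin{proof}[Proof of Corollary \ref{cor:BE}]
In each case $\Delta=L(a,b)+R$ with $\E|R|\le K\tau$, and we may take $a,b$ centered and bounded by $K$. For the plan and the conditional expectation this is Lemma~\ref{lem:decomp}. For the cost, the formulas preceding \eqref{eq:marg} show that $f$ and $g$ have oscillation at most $2\|c\|_\infty$. The bias bound follows from $\E L(a,b)=0$.

The variable $L(a,b)/\sqrt\tau$ has variance $s^2$. It is the sum of the independent centered terms $a(X_i)/(n\sqrt\tau)$ and $b(Y_j)/(m\sqrt\tau)$, each bounded by $K\sqrt\tau$. \citet{Goldstein} proved that independent centered variables $Z_l$ with total variance $s^2>0$ satisfy
\[
W_1\Big(\mathrm{Law}\Big(\sum_l Z_l\Big),\,\cN(0,s^2)\Big)\le s^{-2}\sum_l\E|Z_l|^3 .
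\]
Here the right-hand side is at most $K\sqrt\tau$. If $s=0$, the distance is zero. Adding $R/\sqrt\tau$ changes the distance by at most $\E|R|/\sqrt\tau\le K\sqrt\tau$.
\end{proof}

\end{document}
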